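# Semibounded Hankel forms: a one-sided Nehari theorem and the solution of the closability problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Hankel form on $\ell^2$ is bounded below if and only if it is the sum of a Hamburger moment form and a bounded Hankel form. Such a form is closable if and only if either its entries tend to zero or some even shift of its entries is an indeterminate moment sequence. No growth condition is assumed. We also identify the closable part of every semibounded Hankel form and prove a one-sided Adamyan–Arov–Krein theorem.

## 1. Introduction

A real sequence $(q_n)_{n\ge0}$ defines the Hankel form
$$q[g]=\sum_{n,m\ge0}q_{n+m}g_m\bar g_n$$
on finitely supported sequences $g\in\ell^2$. The form is *semibounded* if, for some $c\ge0$,
$$q[g]\ge -c\|g\|^2\qquad\text{for all such }g.\tag{1}$$
A semibounded form defines a self-adjoint Hankel operator exactly when it is closable. We determine which Hankel forms are semibounded, and which of these are closable.

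### Previous results

Hamburger's theorem says that $q\ge0$ if and only if $q_n=\int x^n\,dM$ for a positive measure $M$ on $\mathbb R$. Nehari's theorem [N] says that $q$ is bounded if and only if the $q_n$ are Fourier coefficients of a bounded function.

For nonnegative forms, the following is known about closability.

* Yafaev [Y1] proved that $q$ is closable if $q_n\to0$, that is, if $M$ is concentrated on $(-1,1)$, and he described the closure. He proved the converse under a Carleman-type growth condition on the moments, which was added in a correction.
* Berg and Szwarc [BS1] showed that the unconditional converse is false. The form is also closable if $M$ is indeterminate, or determinate with finite index of determinacy. They proved the converse when $q_{2n}^{1/2n}=o(n)$, and in [BS2] they studied the self-adjoint operators in the three closable cases.

The Carleman-type criterion is still the one used in the recent paper [MLZ]. It leaves open determinate measures of infinite index with rapidly growing moments.

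For semibounded forms that change sign, I know of no previous general representation theorem or closability criterion. A semibounded Toeplitz form is reduced to a nonnegative one by adding a multiple of the identity. The identity is not a Hankel matrix, and the Hankel part of the survey [Y2] treats only nonnegative forms.

### New results

Identify $\ell^2$ with the Hardy space $H^2$, and finitely supported sequences with the space $\mathcal P$ of complex polynomials. Let $\sigma$ be normalized arc length on the unit circle $\mathbb T$.

Call $\phi\in L^\infty(\mathbb T)$ *symmetric* if $\phi(\bar z)=\overline{\phi(z)}$. Then the numbers $\phi_n=\int z^n\phi\,d\sigma$ are real and square summable. The matrix $\Gamma_\phi=(\phi_{n+m})$ is self-adjoint, with $\|\Gamma_\phi\|\le\|\phi\|_\infty$.

**Definition.** The sequence $(q_n)$ is *eventually indeterminate* if, for some $k\ge0$, $(q_{n+2k})_{n\ge0}$ is an indeterminate Hamburger moment sequence.

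**Theorem A (one-sided Nehari theorem).** *The form $q$ is semibounded if and only if*
$$q_n=\int_{\mathbb R}x^n\,dM(x)+\int_{\mathbb T}z^n\phi(z)\,d\sigma(z),\qquad n\ge0,\tag{2}$$
*for a positive measure $M$ with finite moments and a symmetric $\phi\in L^\infty(\mathbb T)$. Moreover:*

1. *If (1) holds and $(q_n)$ is not eventually indeterminate, one can take $\|\phi\|_\infty\le c$.*
2. *If $(q_n)$ is eventually indeterminate, one can take $\phi$ to be a trigonometric polynomial.*
3. *For every $T>0$ there is a sequence satisfying (1) with $c=1$ for which every representation (2) has $\|\phi\|_\infty>T$.*

The bound in part 1 is optimal, because (2) implies (1) with $c=\|\phi\|_\infty$. Part 3 shows that, although the decomposition always exists, no norm estimate for it holds in general.

**Theorem B (closability).** *A semibounded Hankel form is closable if and only if one of the following mutually exclusive conditions holds:*

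* *$q_n\to0$;*
* *$(q_n)$ is eventually indeterminate.*

*The second condition is equivalent to the matrix inequality $(q_{n+m+2k})_{n,m\ge0}\ge I$ for some $k$.*

A determinate measure $M$ has finite index of determinacy exactly when $x^{2k}dM$ is indeterminate for some $k$, and such measures are discrete [BD]. So the list of Yafaev and Berg–Szwarc is complete:

**Corollary.** *The moment form of a positive measure $M$ is closable if and only if $M$ is concentrated on $(-1,1)$, or is indeterminate, or has finite index of determinacy. In particular, for determinate non-discrete $M$, closability is equivalent to $q_n\to0$, with no growth assumption.*

Theorem B also settles closability of sectorial Hankel forms with complex entries. Such a form is closable exactly when its real part is [K, Ch. VI, §1], and the real part is the Hankel form of $(\operatorname{Re}q_n)$.

When $q$ is closable, let $Q$ denote the associated self-adjoint operator, and let $E_0\le E_1\le\cdots$ be its min–max values.

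**Theorem C (closable part and spectrum).** *Let $q$ be semibounded, and fix any representation (2).*

1. *If $(q_n)$ is not eventually indeterminate, then for every $f\in H^2$*
$$\inf\Big\{\liminf_j q[p_j]:\ p_j\in\mathcal P,\ p_j\to f\text{ in }H^2\Big\}=\int_{(-1,1)}|f|^2dM+(\Gamma_\phi f,f).\tag{3}$$
*The largest closable form below $q$ (its regular part in the sense of Simon [S]) is therefore again a Hankel form. It is obtained by restricting $M$ to $(-1,1)$.*
2. *If $q_n\to0$, the closure of $q$ is the right side of (3), on the set of all $f\in H^2$ where it is finite. Moreover, $0$ belongs to the essential spectrum of $Q$.*
3. *If $(q_n)$ is eventually indeterminate, the domain of the closure consists of entire functions, $Q$ has compact resolvent, and $E_n^{1/n}\to\infty$.*

A Hermitian form on $\mathcal P$ has *at most $k$ negative squares* if it is not negative definite on any subspace of dimension $k+1$.

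**Theorem D (one-sided Adamyan–Arov–Krein theorem).** *Let $q$ be semibounded and not eventually indeterminate. For an integer $k\ge0$ and a real $s\ge0$, the following are equivalent:*

1. *$q+s\|\cdot\|^2$ has at most $k$ negative squares;*
2. *there is a self-adjoint Hankel operator $\Gamma$ with $\|\Gamma\|\le s$ such that $q-\Gamma$ has at most $k$ negative squares.*

*In particular, if $q_n\to0$, then $-E_k$ is the operator-norm distance from $q$ to the set of Hankel forms with at most $k$ negative squares, and the distance is attained.*

The proofs rest on a dichotomy, proved in Section 3. Either the form norm controls polynomials locally uniformly in the whole plane, or it controls no evaluation at a nonreal point outside the closed disc. In the second case we may multiply by certain functions $e^{ih}$ without changing $q$. Optimizing over $h$ turns the $L^2$ bound (1) into an $L^1$ bound, to which the Hahn–Banach theorem applies.

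## 2. Notation and quoted results

Besides standard complex and functional analysis, we use the following facts. For (M1)–(M3) see [A, Chs. 2–3].

**(M1)** A nonnegative Hankel form is the moment form of a positive measure on $\mathbb R$.

**(M2)** Suppose a Hankel form $b$ satisfies $b[p]>0$ for all $p\neq0$. Its moment problem is indeterminate if and only if $p\mapsto p(\lambda)$ is bounded in the norm $b[p]^{1/2}$ for one, equivalently every, nonreal $\lambda$.

**(M3)** An indeterminate moment problem has a solution whose closed support does not contain $0$. Indeed, the N-extremal solutions have pairwise disjoint closed discrete supports.

**(AAK)** Let $A$ be a compact Hankel operator with singular values $s_0\ge s_1\ge\cdots$. There is a unique Hankel operator $F$ of rank at most $n$ with $\|A-F\|=s_n$. See [AAK] and [P, Ch. 4, §1]. This is used only for Theorem D.

Define a linear functional on $\mathcal P$ by $L(z^n)=q_n$, and put $p^*(z)=\overline{p(\bar z)}$. The sesquilinear form associated with $q$ is $q[p,r]=L(pr^*)$. It satisfies
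$$q[zp,r]=q[p,zr],\qquad q[p^*]=q[p].$$

Under (1), put $a=c+1$ and
$$\|p\|_q^2=q[p]+a\|p\|^2.$$
This norm comes from an inner product, and $\|p\|\le\|p\|_q$. Since $-c\|p\|_q^2\le q[p]\le\|p\|_q^2$, we have
$$|q[p,r]|\le a\|p\|_q\|r\|_q.\tag{4}$$
Closability means that every $\|\cdot\|_q$-Cauchy sequence tending to $0$ in $H^2$ also tends to $0$ in $\|\cdot\|_q$.

Whenever (2) holds, the boundedness of $\Gamma_\phi$ and the inequality $\|p\|\le\|p\|_q$ give the norm equivalence
$$\|p\|_q^2\asymp\|p\|^2+\int|p|^2dM.\tag{5}$$

## 3. The dichotomy

Assume (1) throughout this section. Put
$$\Omega=\{\lambda\in\mathbb C\setminus\mathbb R:|\lambda|>1\},\qquad D(\lambda)=\frac a{|\operatorname{Im}\lambda|}+\frac a{|\lambda|-1}.$$

**Lemma 1.** *For $\lambda\in\Omega$ and $p\in\mathcal P$, we have $\|p\|_q\le D(\lambda)\|(z-\lambda)p\|_q$.*

*Proof.* Let $r=(z-\lambda)p$. Since $q[zp,p]$ is real, $\operatorname{Im}q[r,p]=-\operatorname{Im}\lambda\cdot q[p]$. By (4),
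$$q[p]\le\frac a{|\operatorname{Im}\lambda|}\|r\|_q\|p\|_q.$$
Also $|z-\lambda|\ge|\lambda|-1$ on $\mathbb T$, so
$$a\|p\|^2\le\frac a{|\lambda|-1}\|r\|_q\|p\|_q.$$
Add the two inequalities. ∎

**Proposition 2.** *The following are equivalent.*

* *(a) For some $\lambda\in\Omega$, the functional $p\mapsto p(\lambda)$ is $\|\cdot\|_q$-bounded.*
* *(b) For every $R$ there is $C_R$ such that $\max_{|z|\le R}|p(z)|\le C_R\|p\|_q$ for all $p\in\mathcal P$.*
* *(c) For some $k$, we have $q[z^kp]\ge\|p\|^2$ for all $p\in\mathcal P$.*
* *(d) $(q_n)$ is eventually indeterminate.*

For moment forms, the link between indeterminacy and a positive lower bound is due to Berg, Chen and Ismail [BCI]. Yuditskii [Yu] proved a related stability theorem for infinite index of determinacy under addition of measures on the line. Neither result is used below.

*Proof.* **(a)⇒(b).**

*Step 1: a Harnack inequality.* For $N\ge1$ and $w\in\mathbb C$ let
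$$K_N(w)=\max\{|p(w)|:\deg p\le N,\ \|p\|_q\le1\},$$
and put
$$u_N=\log(2\|1\|_qK_N),\qquad u=\sup_Nu_N.$$
Testing on constants gives $u_N\ge\log2$. Since $\|p^*\|_q=\|p\|_q$, we have $u(\bar w)=u(w)$. We claim that
$$u(w)\le6u(\lambda)\qquad\text{if }\lambda\in\Omega,\quad|w-\lambda|\le\frac1{4D(\lambda)}.\tag{6}$$

Work in the polynomials of degree at most $N$, with the inner product of $\|\cdot\|_q$. Let $e$ be a unit vector orthogonal to the polynomials vanishing at $\lambda$. Then $|e(\lambda)|=K_N(\lambda)$. Every $p$ in the unit ball has an orthogonal decomposition
$$p=\alpha e+(z-\lambda)r,\qquad|\alpha|\le1,\quad\|(z-\lambda)r\|_q\le1.$$
Lemma 1 gives $\|r\|_q\le D(\lambda)$. Evaluating at $w$ and maximizing over $p$, we get
$$K_N(w)\le|e(w)|+|w-\lambda|D(\lambda)K_N(w).$$

Thus $|e|\ge K_N/2>0$ on the disc $|w-\lambda|<1/(2D(\lambda))$. On this disc the function $h=\log(4\|1\|_q|e|)$ is harmonic, and $h\ge u_N>0$. At the centre,
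$$h(\lambda)=u_N(\lambda)+\log2\le2u_N(\lambda).$$
On the concentric disc of half the radius, Harnack's inequality gives $u_N\le h\le3h(\lambda)\le6u_N(\lambda)$. This proves (6).

By (6) and the continuity of $D$, the set $\{\lambda\in\Omega:u(\lambda)<\infty\}$ is open and closed in $\Omega$. It is nonempty by (a). It is also invariant under conjugation, which interchanges the two components of $\Omega$. Hence it equals $\Omega$, and by (6) the function $u$ is locally bounded in $\Omega$.

*Step 2: growth near the real axis.* If $|x|\ge2$ and $0<|y|\le1$, then $D(x+iy)\le2a/|y|$. Put $\theta=1-1/(8a)$. By (6),
$$u(x+ity)\le6u(x+iy)\qquad(\theta\le t\le1).$$
Iterating from $|y|=1$ gives
$$u(x+iy)\le6u(x+i)\,|y|^{-\beta},\qquad\beta=\frac{\log6}{\log(1/\theta)}>1.\tag{7}$$

*Step 3: crossing the real axis.* This is an elementary case of Levinson's log-log theorem, which we prove directly. Fix a real $x_0$ with $|x_0|\ge3$ and put $\tau=\pi/(4\beta)$. The rhombus
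$$\Delta=\{x_0+\zeta:\ |\arg(1+\zeta)|<\tau,\ |\arg(1-\zeta)|<\tau\}$$
lies in $\{|x|\ge2,\ |y|\le1\}$. On it define
$$F(x_0+\zeta)=(1+\zeta)^{-\beta}+(1-\zeta)^{-\beta}.$$
Both terms have argument in $[-\pi/4,\pi/4]$, so
$$\operatorname{Re}F\ge2^{-1/2}\big(|1+\zeta|^{-\beta}+|1-\zeta|^{-\beta}\big).$$
At each nonreal point of $\partial\Delta$, one of the numbers $|1\pm\zeta|$ equals $|y|/\sin\tau$. By (7), there is therefore $B>0$ such that $u\le B\operatorname{Re}F$ at all these points.

Let $\|p\|_q\le1$. The function $2\|1\|_q\,p\,e^{-BF}$ is holomorphic in $\Delta$. It extends continuously to $\overline\Delta$, with value $0$ at the two real vertices. Its modulus is at most $1$ on $\partial\Delta$, hence in $\Delta$. Since $B$ does not depend on $p$, we obtain $u\le B\operatorname{Re}F$ in $\Delta$. In particular, $u$ is bounded near $x_0$.

Together with Step 1, this shows that $u$ is bounded on each circle $|z|=R\ge3$. The maximum principle gives (b).

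**(b)⇒(c).** For $R\ge1$, the maximum principle gives
$$\|p\|\le\max_{|z|=R}|p(z)|\le C_RR^{-k}\|z^kp\|_q.\tag{8}$$
Taking $R=2$, we get $q[z^kp]\ge(4^kC_2^{-2}-a)\|p\|^2$. Now take $k$ large.

**(c)⇒(d).** The form $p\mapsto q[z^kp]$ is the Hankel form of $(q_{n+2k})$. It is positive definite, and
$$|p(i/2)|^2\le\tfrac43\|p\|^2\le\tfrac43q[z^kp].$$
Apply (M1) and (M2).

**(d)⇒(a).** By (M2), $|p(2i)|^2\le Cq[z^kp]\le C\|z^kp\|_q^2$. So evaluation at $2i$ is bounded on $z^k\mathcal P$. Each Taylor coefficient is a $\|\cdot\|_q$-bounded functional, because $\|\cdot\|\le\|\cdot\|_q$. Hence both projections in the decomposition $\mathcal P=\{\deg<k\}\dotplus z^k\mathcal P$ are bounded, and evaluation at $2i$ is bounded on $\mathcal P$. ∎

## 4. Proof of Theorem A

Clearly (2) implies semiboundedness. The converse follows from parts 1 and 2.

### An $L^1$ lower bound

Let $\mathcal C$ be the cone of polynomials that are nonnegative on $\mathbb R$. Write $\|\cdot\|_1$ for the norm of $L^1(\sigma)$.

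**Proposition 3.** *If (1) holds and $(q_n)$ is not eventually indeterminate, then*
$$L(f)\ge-c\|f\|_1\qquad\text{for all }f\in\mathcal C.$$

*Proof.* Let $\mathcal H$ be the completion of $(\mathcal P,\|\cdot\|_q)$. The inclusion of $\mathcal P$ in $H^2$ extends to a contraction $J:\mathcal H\to H^2$, which need not be injective. By (4), $q$ extends to a bounded form on $\mathcal H$, and
$$q[\xi]\ge-c\|J\xi\|^2\qquad(\xi\in\mathcal H).\tag{9}$$

Let $\lambda\in\Omega$. By Proposition 2, $(z-\lambda)\mathcal P$ is the kernel of an unbounded linear functional on $\mathcal P$. It is therefore dense in $\mathcal H$. By Lemma 1, the map $(z-\lambda)p\mapsto p$ extends to a bounded operator $R_\lambda$ on $\mathcal H$. We have
$$JR_\lambda\xi=(z-\lambda)^{-1}J\xi,\qquad q[R_\lambda\xi,\eta]=q[\xi,R_{\bar\lambda}\eta].$$
Both identities are immediate for $\xi\in(z-\lambda)\mathcal P$ and $\eta\in(z-\bar\lambda)\mathcal P$, and they extend by continuity.

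Put
$$X=\tfrac12(R_{3i}+R_{-3i}),\qquad\chi(z)=\frac z{z^2+9}.$$
Then $JX\xi=\chi J\xi$ and $q[X\xi,\eta]=q[\xi,X\eta]$.

For a real polynomial $P$, let $U=\exp(iP(X))$. The exponential series gives $q[U\xi,\eta]=q[\xi,U^{-1}\eta]$, so $q[U\xi]=q[\xi]$. It also gives $JU\xi=e^{iP\circ\chi}J\xi$. Applying (9) to $Up$, we obtain
$$q[p]\ge-c\int_{\mathbb T}|p|^2e^{v}\,d\sigma\qquad(p\in\mathcal P)\tag{10}$$
with $v=-2\operatorname{Im}(P\circ\chi)$.

We next enlarge the class of admissible $v$. The function
$$\psi(w)=\frac{1-\sqrt{1-36w^2}}{2w}$$
has a power series with real coefficients and radius of convergence $1/6$. For $|z|\le1$ we have $|\chi(z)|\le1/8$ and $\psi(\chi(z))=z$. Hence every real polynomial in $z$ is a uniform limit on $\mathbb T$ of real polynomials in $\chi$. So (10) holds for every real sine polynomial $v$. By Fejér's theorem, it holds for every real continuous $v$ with $v(\bar z)=-v(z)$.

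For $\varepsilon>0$, choose $v$ by
$$e^{v(z)}=\frac{|p(\bar z)|+\varepsilon}{|p(z)|+\varepsilon}.$$
Then $|p|^2e^v\le|p|(|p^*|+\varepsilon)$. Letting $\varepsilon\to0$ in (10) gives
$$L(pp^*)\ge-c\|pp^*\|_1.$$
Every $f\in\mathcal C$ has the form $pp^*$, which completes the proof. ∎

### Proof of part 1

As in the usual proof of Nehari's theorem, we pass from an $L^1$ estimate to a bounded function by duality. Regard the complex space $L^1(\sigma)$ as a real vector space, and define on it
$$\rho(g)=\inf_{f\in\mathcal C}\big(L(f)+c\|g-f\|_1\big).$$
Proposition 3 gives $\rho(g)\ge-c\|g\|_1$, and the choice $f=0$ gives $\rho(g)\le c\|g\|_1$. Since $\mathcal C$ is a convex cone, $\rho$ is sublinear. Also $\rho\le L$ on $\mathcal C$.

By the Hahn–Banach theorem there is a real-linear functional $\ell\le\rho$. Its norm is at most $c$, so
$$\ell(g)=\operatorname{Re}\int g\Phi\,d\sigma\qquad\text{with }\|\Phi\|_\infty\le c.$$
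The function $\phi(z)=\frac12\big(\Phi(z)+\overline{\Phi(\bar z)}\big)$ is symmetric, with $\|\phi\|_\infty\le c$ and $\phi_n=\ell(z^n)$. Since $L-\ell\ge0$ on $\mathcal C$, the Hankel form of $(q_n-\phi_n)$ is nonnegative. Now (M1) gives (2). ∎

### Proof of part 2

By (M3), $q_{n+2k}=\int x^nd\mu$ for a positive measure $\mu$ vanishing near $0$. The measure $dM=x^{-2k}d\mu$ has finite moments. The real numbers $b_n=q_n-\int x^ndM$ vanish for $n\ge2k$. Take $\phi=\sum_{n<2k}b_n\bar z^n$. ∎

### Proof of part 3

Fix $N\ge1$ and put
$$g=(1-z^2)^N,\qquad f=(1+z^2)g^2\in\mathcal C,\qquad d=2N+1.$$
In the space $V$ of real polynomials of degree at most $2d$, consider the set
$$\mathcal K=\Big\{\sum_jp_j^2:\ p_j\text{ real},\ \deg p_j\le d,\ \sum_j\|p_j\|^2\le1\Big\},$$
where the sums are finite. It is a linear image of the set of real positive semidefinite matrices of order $d+1$ and trace at most $1$. Hence it is compact and convex, and it contains $0$.

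Suppose $f=\sum p_j^2$ with real $p_j$ of degree at most $d$. Each $p_j$ vanishes to order at least $N$ at $\pm1$, so $p_j=(\alpha_j+\beta_jz)g$. Comparing coefficients gives
$$\sum\alpha_j^2=\sum\beta_j^2=1,\qquad\sum\alpha_j\beta_j=0.$$
Therefore $\sum\|p_j\|^2=2\|g\|^2$, and $f/\|g\|^2\notin\mathcal K$.

By strict separation and scaling, there is a real-linear functional $L$ on $V$ with
$$L(f)/\|g\|^2<-1<\min_{\mathcal K}L.$$
Put $q_n=L(z^n)$ for $n\le2d$. Then $(q_{n+m})_{n,m=0}^d+I$ is positive definite. For $j=d+1,d+2,\dots$, set $q_{2j-1}=0$ and choose $q_{2j}$ so large that $(q_{n+m})_{n,m=0}^j+I$ is positive definite. This is possible because $q_{2j}$ occurs only in the last diagonal entry. The resulting sequence satisfies (1) with $c=1$.

For any representation (2) of this sequence,
$$-\|g\|^2>L(f)=\int f\,dM+\int f\phi\,d\sigma\ge-\|\phi\|_\infty\|f\|_1.$$
Finally,
$$\|g\|^2=\binom{2N}N\ge\frac{4^N}{2\sqrt N},\qquad
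\|f\|_1=\frac{4^N}{2\pi}\int_0^{2\pi}2|\cos t|\sin^{2N}t\,dt=\frac{4^{N+1}}{\pi(2N+1)}.$$
Thus $\|\phi\|_\infty>\frac\pi4\sqrt N$, and $N$ is arbitrary. ∎

## 5. Proofs of Theorems B and C

Let $q$ be semibounded. By Theorem A it has a representation (2); fix one. Let $M_0$ be the restriction of $M$ to $(-1,1)$. Let $G$ be the closure of $\{(p,p):p\in\mathcal P\}$ in $H^2\oplus L^2(M)$. By (5),
$$q\text{ is closable}\iff G\text{ contains no pair }(0,w)\text{ with }w\ne0.\tag{11}$$

**Proposition 4.** *If $(q_n)$ is not eventually indeterminate, then*
$$G=\{(f,w)\in H^2\oplus L^2(M):\ w=f\ \ M\text{-a.e. on }(-1,1)\}.$$

*Proof.* The inclusion $\subset$ holds because convergence in $H^2$ implies pointwise convergence in the disc.

For the converse, let $\lambda\in\Omega$. As in the proof of Proposition 3, $(z-\lambda)\mathcal P$ is $\|\cdot\|_q$-dense. So there are polynomials $p_j$ with $\|(z-\lambda)p_j-1\|_q\to0$. Multiplication by $(z-\lambda)^{-1}$ is bounded on both $H^2$ and $L^2(M)$. Thus (5) gives
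$$\big((z-\lambda)^{-1},(x-\lambda)^{-1}\big)\in G.$$

Let $(h,v)\perp G$, and let $\nu$ be the finite complex measure $\bar v\,dM$. Then
$$\int_{\mathbb R}\frac{d\nu(x)}{x-\lambda}=-\int_{\mathbb T}\frac{\overline{h(z)}}{z-\lambda}\,d\sigma(z)\qquad(\lambda\in\Omega).$$
The right side is holomorphic throughout $|\lambda|>1$. By the Stieltjes inversion formula, $\nu$ vanishes outside $[-1,1]$.

We treat the endpoints as in [Y1]. Orthogonality to $(z^n,x^n)$ and dominated convergence give
$$\nu(\{1\})+(-1)^n\nu(\{-1\})+o(1)=\int x^nd\nu=-(z^n,h)\longrightarrow0.$$
So $\nu(\{\pm1\})=0$, and $v=0$ $M$-a.e. outside $(-1,1)$. Since $(h,v)\in G^\perp$ was arbitrary, $G$ contains every pair $(0,w)$ with $w=0$ on $(-1,1)$.

It remains to show that $(f,f\mathbf 1_{(-1,1)})\in G$ for every $f\in H^2\cap L^2(M_0)$. We now know this for polynomials. The general case follows from Yafaev's density theorem [Y1, §3]; here is a short direct proof.

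By uniform approximation, the claim holds for $f$ holomorphic near the closed disc. By dilation and dominated convergence, it holds for $f\in H^\infty$. For general $f$, let $\omega_j$ be the outer function with $|\omega_j|=\min(1,j/|f|)$ on $\mathbb T$ and $\omega_j(0)>0$. Then $\omega_jf\in H^\infty$, $|\omega_j|\le1$, and
$$\omega_j(0)=\exp\Big(-\int\log^+(|f|/j)\,d\sigma\Big)\longrightarrow1.$$
Hence $\|\omega_j-1\|^2\le2-2\omega_j(0)\to0$. So $\omega_j\to1$ in measure on $\mathbb T$ and pointwise in the disc. By dominated convergence, $\omega_jf\to f$ in both $H^2$ and $L^2(M_0)$. ∎

### Proof of Theorem B

Suppose first that $(q_n)$ is not eventually indeterminate. By (11) and Proposition 4, $q$ is closable if and only if $M(\{|x|\ge1\})=0$. This is equivalent to $\int x^ndM\to0$: one direction is dominated convergence, and the other follows from $\int x^{2n}dM\ge M(\{|x|\ge1\})$. Since $\phi_n\to0$, it is also equivalent to $q_n\to0$.

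Suppose next that $(q_n)$ is eventually indeterminate. Proposition 2(b) allows us to argue as in [BS1]. Let $(p_j,p_j)\to(0,w)$ in $H^2\oplus L^2(M)$. By (5) and Proposition 2(b), $p_j$ converges locally uniformly to an entire function. This function vanishes in the disc, hence everywhere. Thus $w=0$, and $q$ is closable by (11).

The two cases are exclusive. If $q_n\to0$, every positive measure representing an even shift of $(q_n)$ is supported in $[-1,1]$, and is therefore unique. The last assertion of the theorem is the equivalence of (c) and (d) in Proposition 2. ∎

### Proof of Theorem C

**Part 1.** Fatou's lemma gives the inequality $\ge$ in (3). If the right side is finite, Proposition 4 provides polynomials with $(p_j,p_j)\to(f,f\mathbf 1_{(-1,1)})$, and these give equality.

The right side of (3) is a closed form on $H^2\cap L^2(M_0)$. Its restriction to $\mathcal P$ is therefore closable, and it is at most $q$. Any closable semibounded form on $\mathcal P$ is lower semicontinuous there. If such a form is at most $q$, it is at most the left side of (3). This proves maximality.

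**Part 2.** Here $M=M_0$, and the description of the closure follows from (5) and Proposition 4. By the spectral theorem, the Cauchy–Schwarz inequality and (5),
$$\|Q(Q+a)^{-1/2}z^n\|=\sup_{\|f\|_q\le1}|q[z^n,f]|
\le C\Big(\int x^{2n}dM\Big)^{1/2}+\Big(\sum_{j\ge n}\phi_j^2\Big)^{1/2}\longrightarrow0.$$

For $\varepsilon>0$, let $\Pi$ be the spectral projection of $Q$ for $(-\varepsilon,\varepsilon)$. The function $t^2/(t+a)$ has a positive lower bound on $[-c,\infty)\setminus(-\varepsilon,\varepsilon)$. Hence $\|(I-\Pi)z^n\|\to0$. Since $(z^n)$ is orthonormal, $\Pi$ has infinite rank. So $0$ lies in the essential spectrum.

**Part 3.** By Proposition 2(b), every $f$ in the domain of the closure is entire and satisfies $\max_{|z|\le R}|f|\le C_R\|f\|_q$. If $f$ is orthogonal in $H^2$ to $1,z,\dots,z^{n-1}$, then as in (8),
$$\|f\|\le C_RR^{-n}\|f\|_q.$$
The min–max principle gives $E_n+a\ge C_R^{-2}R^{2n}$ for every $R\ge1$. Hence $Q$ has compact resolvent and $E_n^{1/n}\to\infty$. ∎

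## 6. Proof of Theorem D

Condition 2 implies condition 1 because $q+s\|\cdot\|^2\ge q-\Gamma$. The converse is trivial for $s=0$, so assume condition 1 with $s>0$.

Fix a representation (2), and let $b$ be the Hankel form with entries
$$b_n=\int x^ndM_0+\phi_n.$$
These entries are bounded, and $q\ge b$.

*The form $b+s\|\cdot\|^2$ has at most $k$ negative squares.* Otherwise its Gram matrix on some polynomials $f_0,\dots,f_k$ is negative definite. By Proposition 4, there are polynomials $p_{l,j}$ with
$$(p_{l,j},p_{l,j})\to(f_l,f_l\mathbf 1_{(-1,1)})\qquad(j\to\infty,\ 0\le l\le k).$$
The Gram matrices of $q+s\|\cdot\|^2$ on $p_{0,j},\dots,p_{k,j}$ converge to that negative definite matrix. For large $j$ this contradicts condition 1.

*Compact approximation.* For $0<t<1$, the matrix $A_t=(t^{n+m}b_{n+m})$ is a compact self-adjoint Hankel operator. With $p_t(z)=p(tz)$, we have
$$(A_tp,p)+s\|p\|^2\ge b[p_t]+s\|p_t\|^2.$$
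Let $k_-$ and $k_+$ be the numbers of eigenvalues of $A_t$ below $-s$ and above $s$, counted with multiplicity. Since $p\mapsto p_t$ is injective and $\mathcal P$ is dense, the last inequality gives $k_-\le k$.

Apply (AAK) with $n=k_++k_-$. We obtain a Hankel operator $F_t$ with
$$\operatorname{rank}F_t\le k_++k_-,\qquad\|A_t-F_t\|\le s.$$
By uniqueness, $F_t$ has real entries, so it is self-adjoint. It is positive definite on the spectral subspace of $A_t$ for $(s,\infty)$. Hence it has at least $k_+$ positive eigenvalues, and therefore at most $k_-\le k$ negative ones.

*Passage to the limit.* Along some sequence $t\to1$, the operators $A_t-F_t$ converge weakly to a self-adjoint Hankel operator $\Gamma$ with $\|\Gamma\|\le s$. Then $F_t\to b-\Gamma$ entrywise. Entrywise limits preserve the property of having at most $k$ negative squares on $\mathcal P$. So $b-\Gamma$ has this property, and so does $q-\Gamma\ge b-\Gamma$. This is condition 2.

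Finally, suppose $q_n\to0$. By the min–max principle, condition 1 is equivalent to $E_k\ge-s$. Theorem C(2) gives $E_k\le0$. The least admissible $s$ is therefore $-E_k$. ∎
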